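\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\ }

\title{Two Commutators Determine the Kontsevich-Vishik Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a closed connected manifold, fix a Laplacian $L$ and a generic complex function $f$.
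We prove that a classical pseudodifferential operator of noninteger order $\mu$ has
Kontsevich-Vishik trace zero if and only if it equals $[f,B]+[L,C]$, with $B$ of order
$\mu+1$ and $C$ of order $\mu-1$. Commutators with these two operators therefore determine
the trace up to a factor. The result extends to vector bundles, to the regular parity class,
and to the Wodzicki residue.

In dimension at least two the trace property can also be replaced by invariance: there are two
diffeomorphisms such that every linear functional invariant under both, continuous or not,
is a multiple of the Kontsevich-Vishik trace. In both statements the number two is minimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed manifold of dimension $n$ and $E$ is a complex vector bundle over $M$.
For $\mu\in\C$ we write $\Psi^\mu$ for the space of classical pseudodifferential operators on
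$E$ whose local symbols have expansions
\begin{equation}\label{exp}
a\sim a_\mu+a_{\mu-1}+a_{\mu-2}+\cdots,
\end{equation}
with $a_d(x,\xi)$ positively homogeneous of degree $d$ in $\xi\ne0$. Leading terms may vanish, so
$\Psi^\mu$ contains $\Psi^{\mu-1}$ and the space $\Psi^{-\infty}$ of smoothing operators.

Kontsevich and Vishik \cite{KV} constructed a linear functional $\TR$ on each $\Psi^\mu$ with
$\mu\notin\Z_{\ge-n}$. It equals the operator trace $\Tr$ when ${\rm Re}\,\mu<-n$, and
\begin{equation}\label{tr}
\TR[P,B]=0
\end{equation}
whenever the orders of $P$ and $B$ have noninteger sum. For integer orders one has instead the
Wodzicki residue \cite{W}, a trace defined by
\[
\Res A=\int_M\tr\res_xA,\qquad
\res_xA=(2\pi)^{-n}\Big(\int_{\Sp}a_{-n}(x,\xi)\,d\sigma(\xi)\Big)|dx|.
\]
Here $\Sp$ is the unit sphere in $\R^n$, and $\res_xA$ is a globally defined density with values in $\End E$.

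By \cite{KV} and Grubb \cite{Gr}, $\TR$ is also defined on the \emph{regular parity class}
$\Psi^\mu_{\rm reg}$, $\mu\in\Z$, given by the condition
\begin{equation}\label{par}
a_d(x,-\xi)=(-1)^{d+n+1}a_d(x,\xi)\quad\text{for all }d.
\end{equation}
These are the even-even operators if $n$ is odd and the even-odd operators if $n$ is even.
The class is stable under composition with differential operators, and \eqref{tr} holds for $P$
differential and $B$ in this class. The parity class, $\TR$ and $\Res$ are invariant under changes
of coordinates.

Maniccia, Schrohe and Seiler \cite{MSS} showed that $\TR$ is determined on its domain by linearity,
the trace property, and agreement with $\Tr$ on trace class operators. Paycha \cite{Pa} gave an
approach through Stokes' property. Ponge \cite{Po} showed that, up to a factor, it is enough to require
vanishing on commutators with all smooth functions and on all commutators of smoothing operators.
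He uses the fact that a smoothing operator of trace zero is a sum of two commutators of smoothing
operators \cite{Gu}. For real $\mu$, Lesch and Neira Jim\'enez \cite{LN} classified the functionals on
$\Psi^\mu$ that vanish on $[\Psi^0,\Psi^\mu]$. Extending a result of Wodzicki, they obtained representations
\[
A=\sum_{j=1}^N[P_j,Q_j]+\Res(A)\,Q+R
\]
with fixed $P_j$ of prescribed order, fixed $Q$, and a smoothing remainder $R$. In the constructions of
\cite{MSS,Po,LN} the number of commutators grows with $n$. A characterization without the trace property
is due to Azzali and Paycha \cite{AP}. They showed that a continuous functional which is local, that is,
obtained by integrating over $M$ a fixed functional of the local symbol, is a multiple of $\TR$ for
noninteger orders and of $\Res$ for integer orders.

We show that two commutators with fixed differential operators suffice in every dimension, with no
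remainder and no loss of order. We also show that invariance under two fixed diffeomorphisms characterizes
$\TR$, with neither continuity nor locality assumed. Three cases are treated together. In each we specify
an order $\mu$, spaces $\cA^\nu$ for $\nu\in\mu+\Z$, and a functional $T$ on $\cA^\mu$:
\begin{itemize}
\item[(I)] $\mu\in\C\setminus\Z_{\ge-n}$, \ $\cA^\nu=\Psi^\nu$, \ $T=\TR$;
\item[(II)] $n\ge2$, \ $\mu\in\Z$, \ $\cA^\nu=\Psi^\nu_{\rm reg}$, \ $T=\TR$;
\item[(III)] $n\ge2$, \ $\mu\in\Z_{>-n}$, \ $\cA^\nu=\Psi^\nu$, \ $T=\Res$.
If $E$ has rank one, $\mu=-n$ is allowed as well.
\end{itemize}
The restriction $n\ge2$ is necessary in (II) and (III), and also in the parity statement of \cite{MSS}.
Indeed, on the circle the Adler-Manin trace $\int a_{-1}(x,1)\,dx$ vanishes on operators of order $\le-2$,
but not on the even-even operator with symbol $1/\xi$ for large $|\xi|$.

Fix a Riemannian metric on $M$. Let $L$ be any operator of Laplace type on $E$, that is, a second order
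differential operator with principal symbol $|\xi|^2$. Put
\[
\cZ=\{Z\in C^\infty(M,\End E):[Z,L]=0\}.
\]
If $M$ is connected, then $\cZ=\C$ for line bundles, and on any bundle this can be arranged by adding a
potential to $L$. For a diffeomorphism $g$ and an operator $A$ on functions, we write
$g_*A=(g^{-1})^*A\,g^*$.

\medskip\noindent{\bf Theorem.}
{\em
\begin{itemize}
\item[\rm(a)] For all $f$ in an open dense subset of $C^\infty(M,\C)$, which depends only on the metric,
the following holds in each of the cases {\rm(I)--(III)}. An operator $A\in\cA^\mu$ can be written as
\[
A=[f,B]+[L,C],\qquad B\in\cA^{\mu+1},\quad C\in\cA^{\mu-1},
\]
if and only if $T(ZA)=0$ for all $Z\in\cZ$. Every linear functional on $\cA^\mu$ that vanishes on these
commutators has the form $A\mapsto T(ZA)$ with $Z\in\cZ$. In particular, it is a multiple of $T$ if $\cZ=\C$.

\item[\rm(b)] Let $M$ be connected and $n\ge2$, and let the operators act on functions. There are
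diffeomorphisms $g,h$ of $M$, isotopic to the identity, such that the following holds in each of the cases
{\rm(I)--(III)}. An operator $A\in\cA^\mu$ can be written as
\[
A=(B-g_*B)+(C-h_*C),\qquad B,C\in\cA^\mu,
\]
if and only if $T(A)=0$. Every linear functional on $\cA^\mu$ that is invariant under $g_*$ and $h_*$ is
therefore a multiple of $T$.

\item[\rm(c)] One operator or one diffeomorphism is never enough. If $\mu\notin\Z$ and $P$ is a classical
operator of integer order, there is a linear functional on $\Psi^\mu$, not a multiple of $\TR$, that vanishes on
every $[P,B]\in\Psi^\mu$ with $B$ of order in $\mu+\Z$. In the setting of {\rm(b)}, every single diffeomorphism
leaves invariant a linear functional on $\cA^\mu$ that is not a multiple of $T$.
\end{itemize}}

\medskip
Part (a) contains the theorem of \cite{MSS}, with $n\ge2$ in the parity case. A functional as considered there
vanishes on our commutators, so it equals $\TR(Z\,\cdot)$ on $\cA^\mu$, and agreement with $\Tr$ on smoothing
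operators forces $Z=1$. We do not decide whether an operator with $T(A)=0$ is always a single commutator when
both entries may depend on $A$.

The local reduction \eqref{loc} below is known \cite{FGLS,MSS,Po}. The choice of $f$ is modeled on Takens'
embeddings by iterated derivatives of one function \cite{Ta}. Part (b) uses an identity of Meisters \cite{Me}
from the theory of translation invariant functionals. We include proofs of all three.

\section{Proof}

We start with three observations that serve for both (a) and (b).

First, for $w\in C^\infty(M\times M)$ let $w\cdot A$ be the operator with kernel $w(x,y)K_A(x,y)$.
Its local symbol is asymptotic to $\sum_\alpha\frac1{\alpha!}\partial_y^\alpha w|_{y=x}D_\xi^\alpha a$,
so this operation preserves each $\cA^\nu$. For a function $u$ on $M$ we have $[u,A]=(u(x)-u(y))\cdot A$.

Second, if $P$ is a differential operator of order $m$ with scalar principal symbol and
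$B\in\cA^{\mu+1-m}$, then
\begin{equation}\label{van}
[P,B]\in\cA^\mu\quad\text{and}\quad T([P,B])=0.
\end{equation}
Only the vanishing for $\mu\in\Z_{<-n}$ in case (I) is not among the facts recalled above. In that case
$B$ is a limit of smoothing operators in the H\"ormander class of order $\mu+\frac32-m$. The commutators have
trace zero and converge in the class of order $\mu+\frac12<-n$, on which $\Tr$ is continuous.

Third, let $U\subset\R^n$ be open. A subscript $c$ will indicate that the kernel has compact support in
$U\times U$. Let $A\in\cA^\mu_c(U)$, possibly matrix valued, and in case (III) assume that $\res_xA=0$
for all $x$. Then
\begin{equation}\label{loc}
A=\sum_{k=1}^n[x_k,B_k]+R,\qquad B_k\in\cA_c^{\mu+1}(U),\quad R\in\Psi_c^{-\infty}(U),
\end{equation}
and in case (III) we can take $R=0$.

To see this, we write each term of \eqref{exp} as $a_d=\sum_k\partial_{\xi_k}b_{k,d+1}$.
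For $d\ne-n$, Euler's identity allows us to take $b_{k,d+1}=\xi_ka_d/(n+d)$. A term $a_{-n}$ occurs only in
cases (II) and (III), where $\Sp$ is connected and $a_{-n}$ has mean zero over it. Let $q(x,\cdot)$ be the
solution with mean zero of $\Delta_\Sp q=a_{-n}|_\Sp$, and put
$b_{k,1-n}=\partial_{\xi_k}\big(|\xi|^{2-n}q(x,\xi/|\xi|)\big)$.
If $a_{-n}$ is odd, so is $q$. Thus in case (II) all the $b_{k,d+1}$ satisfy \eqref{par}.
Choose symbols $b_k\sim\sum_db_{k,d+1}$ and a function $\chi\in C_c^\infty(U)$ with $\chi A\chi=A$.
Since $[x_k,\op b]=i\op(\partial_{\xi_k}b)$, formula \eqref{loc} holds with $B_k=-i\chi\op(b_k)\chi$.
Finally, for $n\ge2$ the kernels $(x_k-y_k)|x-y|^{-2}K_R(x,y)$ define operators $R_k\in\Psi^{1-n}_c(U)$
with $R=\sum_k[x_k,R_k]$. In case (III) we absorb $R_k$ into $B_k$.

\medskip
We now prove (a).

\step{Choice of $f$.}
For $f\in C^\infty(M,\C)$ let $X$ be the complex vector field $\operatorname{grad}f$. Put $N=2n+1$ and
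\[
f_k=X^kf,\qquad k=0,\dots,N.
\]
Call $f$ \emph{admissible} if the $f_k$ separate the points of $M$ and their differentials span
$T_x^*M\otimes\C$ over $\C$ at every $x$. In that case $(f_0,\dots,f_N)$ is an embedding.
Both the embedding property and the spanning property are open in the $C^1$ topology, so the admissible
functions form an open set.

To prove density, write $\partial^kf$ for the symmetric $k$-linear form of the $k$-th partial derivatives in
local coordinates. Starting from $f_1=\sum g^{ij}\partial_if\,\partial_jf$, where $g^{ij}$ is the inverse metric,
and using $f_{k+1}=df_k(X)$, we obtain by induction
\begin{align}
df_k&=2\,\partial^{k+1}f(X,\dots,X,\,\cdot\,)+s_k&&(k\ge1),\label{jet1}\\
f_k&=2\,\partial^{k}f(X,\dots,X)+r_k&&(k\ge2).\label{jet2}
\end{align}
Here $s_k$ depends only on the $k$-jet of $f$, and $r_k$ only on the $(k-1)$-jet. If $X(x)\ne0$, the leading
terms in \eqref{jet1} and \eqref{jet2} take arbitrary values as the top derivative varies. This is seen by
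taking $X(x)$ as the first vector of a complex basis.

The jets with $df=0$ have real codimension $2n>n$. On their complement, \eqref{jet1} is a triangular system,
so the map from $(N+1)$-jets to the complex $N\times n$ matrix $(df_1,\dots,df_N)$ is a submersion.
The matrices of rank less than $n$ form finitely many submanifolds of real codimension at least $2(N-n+1)>n$.
Next consider pairs of $N$-jets at points $x\ne y$ with $df(x)\ne0$. By \eqref{jet2}, the map to
$(f_k(x)-f_k(y))_{k=2}^N\in\C^{2n}$ is a submersion. Its zero set has real codimension $4n>\dim(M\times M)$.

The jet and multijet transversality theorems \cite[Ch.~II, Theorems 4.9 and 4.13]{GG} say that the jet and
multijet extensions of a residual set of functions are transverse to any given submanifold. By the dimension
counts, such functions avoid all the sets above. Hence admissible functions are dense. We fix one of them.

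\step{Division.}
Every smooth section $K$ of a vector bundle over $M\times M$ that vanishes on the diagonal can be written as
\begin{equation}\label{div}
K(x,y)=\sum_{k=0}^N\big(f_k(x)-f_k(y)\big)K_k(x,y)
\end{equation}
with smooth sections $K_k$. By a partition of unity it suffices to check this locally. Off the diagonal one of the
factors is nonzero. Near a point of the diagonal we have $f_k(x)-f_k(y)=\sum_jF_{kj}(x,y)(x_j-y_j)$, and the matrix
$F(x,x)=(\partial_jf_k(x))$ has complex rank $n$. So $F$ has a smooth left inverse near that point, and each
$x_j-y_j$ is of the form \eqref{div}. By Taylor's formula, so is $K$.

\step{Commutators with arbitrary functions.}
Let $\cC$ be the set of all operators $[f,B]+[L,C]$ with $B\in\cA^{\mu+1}$ and $C\in\cA^{\mu-1}$.
It is a linear subspace of $\cA^\mu$. We claim that
\begin{equation}\label{fun}
[u,B]\in\cC\qquad\text{for all }u\in C^\infty(M,\C),\ B\in\cA^{\mu+1}.
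\end{equation}
The first order operator $D=-\frac12[L,f]$ has scalar principal symbol and satisfies $[D,u]=Xu$.
For $B'\in\cA^\mu$ the Jacobi identity gives
\[
-2[D,B']=[L,[f,B']]-[f,[L,B']].
\]
This lies in $\cC$, because $[f,B']\in\cA^{\mu-1}$ and $[L,B']\in\cA^{\mu+1}$.
For $B\in\cA^{\mu+1}$ we have in turn
\[
[f_{k+1},B]=[D,[f_k,B]]-[f_k,[D,B]],
\]
with $[f_k,B]\in\cA^\mu$ and $[D,B]\in\cA^{\mu+1}$. By induction, \eqref{fun} holds for $u=f_0,\dots,f_N$.
For general $u$, \eqref{div} gives $u(x)-u(y)=\sum_k(f_k(x)-f_k(y))w_k(x,y)$. Then
$[u,B]=\sum_k[f_k,w_k\cdot B]$, which proves \eqref{fun}.

It follows from \eqref{div} and \eqref{fun} that
\begin{equation}\label{off}
\text{$\cC$ contains every smoothing operator whose kernel vanishes on the diagonal.}
\end{equation}

\step{The diagonal.}
We can write $L=-\nabla^i\nabla_i+V$ with a connection $\nabla$ and an endomorphism $V$ of $E$; repeated
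indices are summed. For $H\in C^\infty(M,\End E)$,
\begin{equation}\label{HL}
[H,L]=2(\nabla^iH)\nabla_i+(\nabla^i\nabla_iH)+[H,V].
\end{equation}
Hence $\cZ$ is the kernel of the first order operator $QH=(\nabla H,[H,V])$.

This justifies the remarks on $\cZ$ in the introduction. On a connected manifold a parallel endomorphism is
determined by its value at one point, and it is constant in a radially parallel frame around that point.
If $V=V_0+x_1V_1$ in such a frame, where $V_0,V_1$ generate the matrix algebra, then $\cZ=\C$.

The principal symbol of $Q$ is injective, so $Q^*Q$ is elliptic. Therefore $\cZ$ is finite dimensional, and the
range of the transpose of $Q$ on smooth sections is the annihilator of $\cZ$. We identify densities with functions
by means of the Riemannian volume. Suppose that $\rho\in C^\infty(M,\End E)$ satisfies
\begin{equation}\label{orth}
\int_M\tr(Z\rho)=0\qquad\text{for all }Z\in\cZ.
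\end{equation}
Then there are a smooth $\End E$-valued one-form $\omega$ and a smooth endomorphism $\eta$ such that
\begin{equation}\label{hodge}
\int_M\tr(H\rho)=\int_M\tr\big((\nabla^iH)\omega_i+[H,V]\eta\big)\qquad\text{for all }H.
\end{equation}

Let $\kappa(C)$ denote either the restriction of the kernel to the diagonal, for smoothing $C$, or the residue
density, for $C$ of integer order. We have $\Tr(H[L,C])=\Tr([H,L]C)$, and the same identity holds for $\Res$.
In both situations, \eqref{HL} and an integration by parts give
\[
\int_M\tr\big(H\kappa([L,C])\big)
=\int_M\tr\Big((\nabla^iH)\big(2\kappa(\nabla_iC)-\nabla_i\kappa(C)\big)+[H,V]\kappa(C)\Big),
\]
where $\nabla_iC$ is the composition $\nabla_i\circ C$. Comparing with \eqref{hodge}, we find that
$\kappa([L,C])=\rho$ as soon as
\begin{equation}\label{presc}
\kappa(C)=\eta,\qquad \kappa(\nabla C)=\tfrac12(\omega+\nabla\eta).
\end{equation}

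In the first situation \eqref{presc} has a smoothing solution, since a smooth kernel and its first
$x$-derivatives can be prescribed freely along the diagonal.

In the second situation, choose an operator of order $-n$ with residue density $\eta$. Add to it an operator
of order $-n-1$ with principal symbol $\langle\xi,\zeta(x)\rangle|\xi|^{-n-2}$, where $\zeta$ is an
$\End E$-valued one-form. This leaves $\kappa(C)$ unchanged and changes $\kappa(\nabla C)$ by a fixed nonzero
multiple of $\zeta$. So \eqref{presc} has a solution $C\in\Psi^{-n}$. If $E$ has rank one, then $[H,V]=0$, and
we may take $\eta=0$ and $C\in\Psi^{-n-1}$. In case (III) we thus always obtain $C\in\cA^{\mu-1}$.

\step{Conclusion of {\rm(a)}.}
An element $Z\in\cZ$ commutes with $f$ and $L$. Hence $Z([f,B]+[L,C])=[f,ZB]+[L,ZC]$, and by \eqref{van}
the functional $T(Z\,\cdot)$ vanishes on $\cC$.

Conversely, let $T(ZA)=0$ for all $Z\in\cZ$. In case (III), $\rho=\res_xA$ satisfies \eqref{orth}.
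After subtracting a commutator $[L,C]\in\cC$, we may then assume that $\res_xA=0$.

In all cases, write $A=\sum_j\varphi_jA\psi_j+R_0$. Here $\{\varphi_j\}$ is a finite partition of unity
subordinate to trivializing charts, and $\psi_j$ is supported in the same chart as $\varphi_j$ and equals $1$ near
$\supp\varphi_j$. The kernel of $R_0$ is smooth and vanishes near the diagonal, so $R_0\in\cC$ by \eqref{off}.
Apply \eqref{loc} to each $\varphi_jA\psi_j$. The coordinate functions can be cut off without changing the
commutators, which therefore lie in $\cC$ by \eqref{fun}. In case (III) this shows that $A\in\cC$.

In cases (I) and (II) it shows that $A-R\in\cC$ for some smoothing $R$. Then $\Tr(ZR)=\TR(ZA)=0$ for all
$Z\in\cZ$, so $\rho=K_R(x,x)$ satisfies \eqref{orth}. There is thus a smoothing $C$ such that the kernel of
$R-[L,C]$ vanishes on the diagonal. By \eqref{off}, $R\in\cC$, and hence $A\in\cC$.

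We have shown that $\cC$ is the common kernel of the finite dimensional space of functionals $T(Z\,\cdot)$,
$Z\in\cZ$. Any linear functional vanishing on $\cC$ belongs to that space. This proves (a).

\medskip
We turn to (b). The condition $T(A)=0$ is necessary because $T$ is invariant under diffeomorphisms.
For sufficiency we choose $g$ and $h$ so that the group they generate moves any pair of points into a fixed ball,
and reproduces finitely many prescribed flow maps near that ball.

\step{Construction of $g$ and $h$.}
Let $\cY$ be the finite set of vector fields $x^\alpha\partial_j$ on $\R^n$ with $|\alpha|\le2$, and let
$l=2\,\#\cY$. Let $h$ be the time one map of the gradient flow of a Morse function on $M$.
For every $x$, the sequence $h^k(x)$ converges to a critical point as $k\to\infty$.

The iterates of a noncritical point are distinct. Around such a point we can therefore choose a small coordinate
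ball $W$ such that $W,hW,\dots,h^lW$ have disjoint closures containing no critical point.
Let $U$ be a smaller concentric ball, and let $\chi\in C_c^\infty(W)$ be real and equal to $1$ on $U$.
Denote by $\theta_1,\dots,\theta_l$ the time $1$ and time $\sqrt2$ maps of the fields $\chi Y$, $Y\in\cY$.

Let $g_1$ equal $h^i\theta_ih^{-i}$ on $h^iW$ for $1\le i\le l$, and the identity elsewhere.
Since $n\ge2$, the complement of the closed balls $h^i\overline W$, $1\le i\le l$, is a connected manifold on which
compactly supported isotopies can move any finite set into any nonempty open set. Let $g_0$ be the end map of such an
isotopy that takes all critical points into $U$, and put $g=g_0g_1$. Then $g$ and $h$ are isotopic to the identity, and:
\begin{itemize}
\item[(i)] $h^{-i}gh^i=\theta_i$ on $W$, for $1\le i\le l$;
\item[(ii)] for all $x,y\in M$ there is a $k$ with $gh^k(x)\in U$ and $gh^k(y)\in U$.
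\end{itemize}

Let $\cI$ be the space of all operators $(B-g_*B)+(C-h_*C)$ with $B,C\in\cA^\mu$.
By telescoping, $\cI$ contains $B-\gamma_*B$ for every $B\in\cA^\mu$ and every $\gamma$ in the group generated by
$g$ and $h$.

Let $T(A)=0$. By (ii) there is a finite partition of unity $\{w_k\}$ on $M\times M$ such that $gh^k\times gh^k$ maps
$\supp w_k$ into $U\times U$. Modulo $\cI$, the operator $A=\sum_kw_k\cdot A$ equals
$\sum_k(gh^k)_*(w_k\cdot A)$. We may thus assume that $A\in\cA_c^\mu(U)$.

\step{Reduction to vector fields.}
Let $\cV$ be the span of the commutators $[Y,B]$ with $Y\in\cY$ and $B\in\cA_c^\mu(U)$. We show that $A\in\cV$.

First let $B\in\cA_c^{\mu+1}(U)$. Let $G$ be a parametrix of $\sum_j\partial_j^2$ with symbol $-|\xi|^{-2}$ for
large $|\xi|$, and let $\chi_1\in C_c^\infty(U)$ equal $1$ near the $x$-support of $K_B$. Then
\[
B=\sum_j\partial_jB_j+S,\qquad B_j=\chi_1\partial_jGB\in\cA_c^\mu(U),\quad S\in\Psi_c^{-\infty}(U).
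\]
Moreover $S=\partial_1(x_1S)-(x_1\partial_1)S$. So $B$ is a sum of terms $YB'$, where $B'\in\cA^\mu_c(U)$ and
$Y$ is $\partial_j$ or $x_1\partial_1$. The identity
\[
[x_k,YB']=[x_kY,B']-[Y,B'x_k]
\]
now shows that $[x_k,B]\in\cV$.

We will also use that a function in $C_c^\infty(U)$ with integral zero is a divergence $\sum_j\partial_j\omega_j$
with $\omega_j\in C^\infty_c(U)$. In case (III), apply this to $\res_xA$, and choose $C_j\in\Psi_c^{-n}(U)$ with
residue density $\omega_j$. Then $A-\sum_j[\partial_j,C_j]$ has residue density zero, and \eqref{loc} gives $A\in\cV$.

In cases (I) and (II), \eqref{loc} and \eqref{van} reduce us to an operator $R\in\Psi^{-\infty}_c(U)$ with $\Tr R=0$.
Write $K_R(x,x)=\sum_j\partial_j\omega_j$, and choose $C_j\in\Psi_c^{-\infty}(U)$ with $K_{C_j}(x,x)=\omega_j(x)$.
The kernel of $[\partial_j,C_j]$ is $(\partial_{x_j}+\partial_{y_j})K_{C_j}$, so the kernel of
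$R-\sum_j[\partial_j,C_j]$ vanishes on the diagonal. By Taylor's formula and a cutoff, this operator is a sum of
commutators $[x_k,S_k]$ with $S_k\in\Psi_c^{-\infty}(U)$. Again $A\in\cV$.

\step{From vector fields to diffeomorphisms.}
It remains to show that $\cV\subset\cI$. Meisters' identity states that there are compactly supported distributions
$\lambda_1,\lambda_2$ on $\R$ with
\begin{equation}\label{meis}
\delta_0'=(\delta_1-\delta_0)*\lambda_1+(\delta_{\sqrt2}-\delta_0)*\lambda_2.
\end{equation}
Here is a proof. Put $c_0=0$ and $c_k=2\pi ik/(e^{-2\pi ik\sqrt2}-1)$ for $k\in\Z\setminus\{0\}$.
The distance from $k\sqrt2$ to $\Z$ is at least a constant times $1/|k|$, so $c_k=O(k^2)$.
Choose $\beta\in C_c^\infty(\R)$ whose integer translates sum to $1$, and let
$\lambda_2=\beta(t)\sum_kc_ke^{2\pi ikt}$. Then $\widehat\lambda_2(2\pi k)=c_k$, so the Fourier transform of
\[
e=\delta_0'-(\delta_{\sqrt2}-\delta_0)*\lambda_2
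\]
vanishes on $2\pi\Z$. Consequently $\sum_{j\in\Z}\delta_j*e=0$. The distribution
$\lambda_1=-\sum_{j\ge0}\delta_j*e=\sum_{j<0}\delta_j*e$ thus has compact support, and
$(\delta_1-\delta_0)*\lambda_1=e$.

Now let $Y\in\cY$ and $B\in\cA_c^\mu(U)$, and let $\phi_t$ be the flow of $\chi Y$. By the change of variables formula
for symbols, $B(t)=\phi_{t*}B$ is a smooth curve in the Fr\'echet space of operators in $\cA^\mu$ with kernel supported in
$\supp\chi\times\supp\chi$. It satisfies $B'(0)=-[Y,B]$ and $B(s+t)=\phi_{s*}B(t)$. The pairings
$B_j=\langle\lambda_j,B(\cdot)\rangle$ lie in the same space. Pairing \eqref{meis} with the curve gives
\[
[Y,B]=(\phi_{1*}B_1-B_1)+(\phi_{\sqrt2\,*}B_2-B_2).
\]
The kernels of $B_1$ and $B_2$ have compact support in $W\times W$. By (i), $\phi_1$ and $\phi_{\sqrt2}$ agree on $W$
with elements of the group generated by $g$ and $h$. Hence $[Y,B]\in\cI$, and (b) is proved.

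\medskip
Finally we prove (c). If $P$ is a multiple of the identity, all commutators with $P$ vanish and the assertion is clear.
Otherwise put $\tau(A)=\TR(PA)$. By \eqref{tr}, $\tau([P,B])=\TR[P,PB]=0$. If $\tau$ were equal to $c\TR$, we would have
$\Tr((P-c)S)=0$ for all smoothing $S$, and so $P=c$.

A diffeomorphism $g$ has an invariant probability measure $m$, by the Krylov-Bogolyubov theorem. The functional
\[
\tau(A)=\int_M(A1)\,dm
\]
is then invariant under $g_*$. For a smooth function $v$ and a smooth density $\omega$, consider the smoothing operator
$Su=v\int u\,\omega$. It has
\[
\tau(S)=\int v\,dm\int\omega,\qquad \TR S=\int v\,\omega,\qquad \Res S=0.
\]
Taking $v=1$ and $\int\omega=1$ shows that $\tau$ is nonzero and is not a multiple of $\Res$.
Taking $\int\omega=0\ne\int v\,\omega$ then shows that it is not a multiple of $\TR$. \qed

\end{document}
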